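\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\past}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\subjclass[2020]{Primary 05E45; Secondary 05D05, 05D40}
\keywords{Erd\H{o}s-Ko-Rado property, flag complexes, balanced complexes, barycentric subdivisions, martingales}

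\title[Intersecting families of facets]{Intersecting families of facets in flag \\ and balanced complexes without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olarte, Santos, Spreer and Stump conjectured that in a pure flag complex without boundary no intersecting family of facets is larger than the largest vertex star, and they proved this up to dimension three. We prove the conjectured bound in every dimension up to a factor logarithmic in the dimension, and up to a factor $2$ for balanced complexes. We prove it exactly, with stars as the only extremal families, when every edge lies in few facets compared with the largest star. This covers the barycentric subdivisions of all triangulated closed manifolds of large dimension. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the following Erd\H{o}s-Ko-Rado (EKR) type statement.

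\begin{conjecture}[Olarte, Santos, Spreer and Stump~\cite{OSSS}]
\label{conj:main}
Pure flag simplicial complexes without boundary are pure-EKR.
\end{conjecture}

Let $\C$ be a finite pure simplicial complex whose facets have $r\ge 2$ vertices. Its \emph{ridges} are the faces with $r-1$ vertices, and $\C$ is \emph{without boundary} if each ridge lies in at least two facets. It is \emph{flag} if each clique of its graph is a face, and \emph{balanced} if its graph has a proper coloring with $r$ colors.

By the \emph{star} of a vertex we mean the set of facets containing it, and we write $s(\C)$ for the size of the largest star. Two families of facets $\A$ and $\B$ are \emph{cross-intersecting} if each member of $\A$ meets each member of $\B$. A family is \emph{intersecting} if this holds for two copies of it. The complex is \emph{pure-EKR} if intersecting families of facets have at most $s(\C)$ members, and \emph{strict pure-EKR} if moreover only stars reach this size.

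Conjecture~\ref{conj:main} applies to all flag triangulations of closed manifolds. It was proposed as a generalization of Kalai's conjecture on intersecting families of triangulations of a polygon, and it is proved in~\cite{OSSS} for $r\le 4$. For larger $r$, the only general bound we know in the literature is the trivial one, $r\cdot s(\C)$, which holds because the family is covered by the stars of the vertices of any one member. Our first result replaces the factor $r$ by $O(\log r)$.

\begin{theorem}
\label{thm:flag}
Let $\C$ be a pure flag complex without boundary, with facets of size $r$. Every intersecting family $\F$ of facets satisfies
\[
|\F|\le (16\log_2 r+17)\, s(\C).
\]
The same bound holds for $\sqrt{|\A||\B|}$ whenever $\A$ and $\B$ are cross-intersecting.
\end{theorem}

For balanced complexes the factor is at most $2$ in every dimension, and flagness is not needed.

\begin{theorem}
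\label{thm:balanced}
Let $\C$ be a pure balanced complex without boundary, with $N$ facets, and let $s=s(\C)$. Every intersecting family $\F$ of facets satisfies
\[
|\F|\le 2s\,(1-s/N).
\]
More generally, $|\A||\B|\le s(1-s/N)(|\A|+|\B|)$ whenever $\A$ and $\B$ are cross-intersecting.
\end{theorem}

The third result is exact. It shows that a counterexample to Conjecture~\ref{conj:main} must have an edge lying in almost as many facets as the best vertex, up to a polylogarithmic factor.

\begin{theorem}
\label{thm:exact}
There is an absolute constant $c>0$ with the following property. Let $\C$ be a pure complex without boundary, with facets of size $r$, in which every edge lies in at most $\delta\, s(\C)$ facets. If $\C$ is flag and $\delta\le c/(\log_2 r)^4$, or if $\C$ is balanced and $\delta\le c$, then $\C$ is strict pure-EKR.
\end{theorem}

\begin{corollary}
\label{cor:families}
There is a constant $d_0$ such that the following complexes are strict pure-EKR whenever their dimension is at least $d_0$.
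\begin{enumerate}
\item The order complex of the proper part of a graded lattice in which every interval of length two has at least four elements.
\item A pure flag complex without boundary whose graph has no induced $4$-cycle.
\end{enumerate}
\end{corollary}

The first class contains the barycentric subdivision of every triangulated closed manifold and of the boundary of every polytope, as well as the order complex of the proper flats of every matroid. The second contains pseudo-manifolds of all dimensions~\cite{JS}.

\medskip

All three theorems come from one random process, described in Section~\ref{sec:process}. Given a cross-intersecting pair, we take one vertex after another and make it unnecessary for the intersections. A coin toss decides which of the two families grows and which shrinks. Both sizes are martingales, and in the end one family is empty, so large families force a large variance. On the other hand, a constant fraction of the effect of the coin at a vertex $v$ stays inside the star of $v$ for a long time. This bounds the variance in terms of $s(\C)$.

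Theorems~\ref{thm:flag} and~\ref{thm:balanced} are proved in Section~\ref{sec:process}, Theorem~\ref{thm:exact} in Section~\ref{sec:exact}, and Corollary~\ref{cor:families} in Section~\ref{sec:families}.

\subsection{Relations to previous work}

Besides the low-dimensional case, \cite{OSSS} proves the conjectured bound in any dimension for families covered by the stars of two adjacent vertices. Holroyd, Spencer and Talbot~\cite{HST} had settled the clique complexes of complete multipartite graphs. For triangulations of a polygon, Leader and Tan~\cite{LT} recently proved Kalai's bound for families whose members pairwise share a chord at a fixed vertex.

Chv\'atal's conjecture, which concerns intersecting families of faces of all dimensions, is now a theorem of Chang, Liu and Liu~\cite{CLL}; see also Ellis, Filmus and Friedgut~\cite{EFF} and Keevash~\cite{Keevash}. It gives only a weak bound for families of facets, because a vertex can lie in exponentially more faces than facets. In the boundary of the cross-polytope these numbers are $3^{r-1}$ and $2^{r-1}$. We do not use this theorem.

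Two ideas in our proofs have earlier sources. The basic step is a randomized form of the exchange argument in~\cite[Section~2.3]{OSSS}. There one deletes the facets that depend on a vertex from one side, adds flipped copies on the other side, and chooses the better of the two options. We toss a coin instead, and apply the step to an arbitrary cross-intersecting pair. Splitting a variance into martingale increments, one per vertex, is the idea behind Kahn's coefficients for Chv\'atal's problem (see~\cite{FKKK} and~\cite[Section~3]{EFF}). Orthogonality estimates are also central in~\cite{CLL}.

\subsection{Limits of the results}

We do not prove Conjecture~\ref{conj:main}, and we do not know how to replace the logarithm in Theorem~\ref{thm:flag} by a constant. We have not optimized $c$, and the resulting $d_0$ is very large. The next two examples show that some hypotheses are needed.

\begin{example}
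The lines of a projective plane of order $r-1$ are the facets of a pure complex with $s(\C)=r$. All $r^2-r+1$ of them meet pairwise. So the trivial factor $r$ is essentially best possible for general pure complexes.
\end{example}

\begin{example}
The boundary of the cross-polytope is flag and balanced, with $s=N/2$, and it attains the bound of Theorem~\ref{thm:balanced}. Choosing one facet from each antipodal pair always gives an intersecting family of size $s$, and for $r\ge3$ this need not be a star. Each edge lies in $s/2$ facets, so Theorem~\ref{thm:exact} fails for $\delta=1/2$.
\end{example}

\section{A random reduction in arbitrary dimension}
\label{sec:process}

Throughout this section and the next, $\C$ is a pure complex without boundary that is flag or balanced. We speak of the \emph{flag case} and the \emph{balanced case}; if both apply, either may be used. Let $V$ be the set of vertices, $\X$ the set of facets, and $s=s(\C)$. For $\A\subseteq\X$ and $\sigma\subseteq V$, let $\A_\sigma$ be the set of members of $\A$ containing $\sigma$. We omit braces around single vertices.

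\subsection{Flips}

If $\rho\cup u$ and $\rho\cup v$ are distinct facets containing a ridge $\rho$, then $uv$ is not an edge. In the flag case this edge would create a face with $r+1$ vertices, and in the balanced case $u$ and $v$ have the same color.

For each ridge, fix a cyclic order on the facets containing it. For $v\in F\in\X$, the \emph{flip} $\varphi_v(F)$ is the successor of $F$ in the cyclic order of the ridge $F\setminus v$. Since $\C$ has no boundary, $\varphi_v(F)\ne F$.

\begin{lemma}
\label{lem:flips}
Let $v$ be a vertex.
\begin{enumerate}
\item If $F,G\in\X_v$, then $\varphi_v(F)\cap G=(F\cap G)\setminus v$.
\item The map $\varphi_v\colon\X_v\to\X\setminus\X_v$ is injective.
\item For each $F'\in\X_v$ there is exactly one pair $(w,F)$ with $\varphi_w(F)=F'$ and $v\notin F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new vertex of $\varphi_v(F)$ is not adjacent to $v$, which gives (1). It is the only such vertex of $\varphi_v(F)$, so $\varphi_v(F)$ determines $F\setminus v$, which gives (2). In (3), the ridge $F\cap F'$ must be $F'\setminus v$, and $F$ must be the predecessor of $F'$ in its cyclic order.
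\end{proof}

\subsection{Eliminating vertices}

We say that two families $\A,\B\subseteq\X$ \emph{meet in} a set $U\subseteq V$ if $F\cap G\cap U\neq\emptyset$ for all $F\in\A$ and $G\in\B$. A \emph{block} is a single vertex in the flag case, and a set of vertices of one color in the balanced case. A facet contains at most one vertex of a block.

\begin{definition}
A facet $F\in\A_v$ is \emph{pivotal at $v$} if $\varphi_v(F)\notin\A$. Let $m_v(\A)$ be the number of such facets. Given a block $W$ and signs $\eps\in\{\pm1\}^W$, the family $\A^\eps$ is obtained from $\A$ by making the following changes simultaneously, for all $v\in W$ and all $F$ pivotal at $v$:
\begin{itemize}
\item if $\eps_v=+1$, keep $F$ and add $\varphi_v(F)$;
\item if $\eps_v=-1$, delete $F$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:step}
We have $|\A^\eps|=|\A|+\sum_{v\in W}\eps_v m_v(\A)$. If $\A$ and $\B$ meet in $U$, then $\A^{\eps}$ and $\B^{-\eps}$ meet in $U\setminus W$.
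\end{lemma}

\begin{proof}
The deleted facets are distinct, and the added facets lie outside $\A$. The added facets are also distinct. In the flag case this is Lemma~\ref{lem:flips}(2). In the balanced case, flipping the vertex of a given color is a permutation of $\X$. This proves the formula.

Every $F\in\A^\eps$ has an \emph{origin} $F_0\in\A$, which is $F$ itself or the facet whose flip was added. We have $F_0\setminus W\subseteq F$, and if $F_0$ is pivotal at some $v\in W$ then $\eps_v=+1$. Likewise, every $G\in\B^{-\eps}$ has an origin $G_0\in\B$, and if $G_0$ is pivotal at $v\in W$ then $\eps_v=-1$.

Suppose that $F\cap G$ misses $U\setminus W$. Then $F_0\cap G_0\cap U=\{v\}$ for some $v\in W$. By Lemma~\ref{lem:flips}(1), the set $\varphi_v(F_0)\cap G_0\cap U$ is empty, so $\varphi_v(F_0)\notin\A$. Thus $F_0$ is pivotal at $v$, and by symmetry so is $G_0$. This forces $\eps_v$ to take both values, a contradiction.
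\end{proof}

\subsection{The process}
\label{ssec:process}

Fix a face $\sigma$, possibly empty, and a set $U\subseteq V\setminus\sigma$. Let $\A\subseteq\X_\sigma$ and $\B\subseteq\X$ meet in $U$, and put
\[
t=\max_{v\in U}|\X_{\sigma\cup v}|,\qquad \alpha=\min\{|\A|,\ |\X_\sigma\setminus\A|\}.
\]
Initially the vertices of $U$ are \emph{active}. In one \emph{step} we choose a block $W$ of active vertices and fresh independent uniform signs $\eps\in\{\pm1\}^W$. We apply $\eps$ to the first family and $-\eps$ to the second, and the vertices of $W$ become inactive. By Lemma~\ref{lem:step}, the two families always meet in the set of active vertices. The first family stays inside $\X_\sigma$, since no vertex of $\sigma$ is flipped.

The steps are grouped into \emph{rounds}, as follows.
\begin{itemize}
\item In the balanced case there is a single round. Its $i$-th step uses the block of all vertices of $U$ of color $i$, for $i=1,\dots,r$.
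\item In the flag case each step uses a uniformly random active vertex. A round that starts with $k$ active vertices has $\lceil k/2\rceil$ steps.
\end{itemize}

List the vertices as $v_1,v_2,\dots$ in the order of their elimination, using a fixed order within a block. Each round corresponds to a deterministic interval of indices. Let $\eps_j$ be the sign of $v_j$. Let $m_j$ and $m'_j$ be the numbers of facets pivotal at $v_j$ in the first and the second family, at the start of the step that eliminates $v_j$. Write $\past_j$ for the data $v_1,\eps_1,\dots,v_{j-1},\eps_{j-1},v_j$. Then $\past_j$ determines $m_j$ and $m'_j$, and $\eps_j$ is independent of $\past_j$. The martingales
\[
a_j=|\A|+\sum_{i\le j}\eps_im_i,\qquad b_j=|\B|-\sum_{i\le j}\eps_im'_i
\]
equal the sizes of the two families at the end of each step. They satisfy
\begin{equation}
\label{eq:product}
|\A||\B|=\E[a_jb_j]+\sum_{i\le j}\E[m_im'_i].
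\end{equation}

In the balanced case no vertex is active after the round, so one of the families is then empty. In the flag case $O(\log r)$ rounds almost achieve this, however many vertices there are.

\begin{lemma}
\label{lem:tail}
In the flag case, let $n$ be the last index of the first $T$ rounds. Then
\[
\E[a_nb_n]\le 2^{(1-T)/2}\,r\,t\,|\B|.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the number of pairs $(G,w)$ where $G$ is in the current second family and $w\in G$ is active. Initially $\Lambda\le r|\B|$. The two families meet in the active set, so the product of their sizes is always at most $t\Lambda$.

Consider a step that eliminates $w$, and a member $G$ with $\ell$ active vertices. If $w\notin G$, its contribution to $\Lambda$ is unchanged. If $w\in G$ and $G$ is not pivotal, its contribution becomes $\ell-1$. If $G$ is pivotal, then with probability $1/2$ it is deleted, and otherwise $G$ and $\varphi_w(G)$ together contribute at most $2\ell-1$. So each member containing $w$ lowers the expectation of $\Lambda$ by at least $1/2$. Averaging over $w$, a step taken with $i$ active vertices multiplies this expectation by at most $1-\frac1{2i}\le\sqrt{i/(i+1)}$.

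Let $k=|U|$. After $T$ rounds, $k'=\lfloor k/2^T\rfloor$ vertices are active. If $k'=0$ then $\Lambda=0$. Otherwise the product of the above factors is at most $\sqrt{(k'+1)/(k+1)}\le\sqrt{2k'/k}\le2^{(1-T)/2}$.
\end{proof}

\subsection{The variance of a round}
\label{ssec:variance}

Fix a round, with index set $R$. For $F\in\X$, let $h(F)\in\{0,1\}$ indicate whether $F$ belongs to the first family at the end of this round. Note that $\sum_F\E\,h(F)=|\A|$. For $j\in R$ define
\[
D_j(F)=\E[\eps_j\,h(F)\mid\past_j].
\]
Then $\eps_jD_j(F)$ is the change in the conditional expectation of $h(F)$ when $\eps_j$ is revealed. Martingale increments are orthogonal, and $h$ vanishes outside $\X_\sigma$. Hence
\begin{equation}
\label{eq:bessel}
\sum_{F}\sum_{j\in R}\E\big[D_j(F)^2\big]\le\sum_{F\in\X_\sigma}\Var h(F)\le\alpha .
\end{equation}
Since the size of the family is a martingale, $\sum_FD_j(F)=m_j$. The following lemma, on which all our results rest, says that the star of $v_j$ accounts for a constant fraction of this sum.

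\begin{lemma}
\label{lem:key}
Let $\gamma=1/2$ in the balanced case and $\gamma=1/\sqrt8$ in the flag case. For every $j\in R$,
\[
\sum_{F\ni v_j}D_j(F)\ge\gamma\,m_j,
\]
with equality in the balanced case.
\end{lemma}

\begin{proof}
Condition on $\past_j$ and write $v=v_j$. Let $Z$ be the number of members of the first family that contain $v$ at the end of the round. The sum in question equals
\[
\tfrac12\big(\E[Z\mid\eps_j=+1]-\E[Z\mid\eps_j=-1]\big).
\]

\emph{The balanced case.} In the step that eliminates $v$, the number of members containing $v$ drops by $m_j$ if $\eps_j=-1$. It may also rise, by an amount that depends only on the other signs of that step. Later steps flip vertices of other colors, and such flips neither remove nor introduce $v$. So these steps preserve the expected number of members containing $v$. The two conditional expectations therefore differ by exactly $m_j$.

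\emph{The flag case.} Run two copies of the process, with $\eps_j=+1$ and $\eps_j=-1$, using the same later vertices and signs. Let $\A^+$ and $\A^-$ be their current first families.

A step at a vertex $w$ acts separately on the pairs $(F,F')$ with $F\in\X_w$ and $F'=\varphi_w(F)$. These pairs are disjoint by Lemma~\ref{lem:flips}(2). If $x,x'\in\{0,1\}$ indicate the membership of $F$ and $F'$, then the step acts by
\[
(x,x')\mapsto(x,\max\{x,x'\})\qquad\text{or}\qquad(x,x')\mapsto(\min\{x,x'\},x'),
\]
according as the sign is $+1$ or $-1$. Both maps are monotone, so $\A^-\subseteq\A^+$ at all times. Also, the expectation of $x+x'$ is preserved.

Let $\D=\A^+\setminus\A^-$. Right after $v$ is eliminated, $|\D_v|=m_j$. Consider a later step at $w$, and a pair $(F,F')$ that meets $\X_v$. There are two possibilities.
\begin{itemize}
\item If $v\in F$, then $v\in F'$ as well. The expected number of members of $\D$ in the pair is preserved.
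\item If $v\notin F$ and $v\in F'$, then the sign $-1$ does not change the membership of $F'$ in either family. So if $F'\in\D$, it stays there with probability at least $1/2$.
\end{itemize}
By Lemma~\ref{lem:flips}(3), each $F'\in\X_v$ is of the second kind for only one vertex $w$. Therefore a step taken with $i$ active vertices multiplies the expectation of $|\D_v|$ by at least $1-\frac1{2i}\ge\sqrt{1-1/i}$.

Suppose that the round started with $k$ active vertices. Its steps after the elimination of $v$, if any, have distinct values of $i$ with $\lfloor k/2\rfloor<i\le k-1$. The product of their factors is at least $\sqrt{\lfloor k/2\rfloor/(k-1)}\ge1/\sqrt2$. So at the end of the round $\E|\D_v|\ge m_j/\sqrt2$, as required.
\end{proof}

\subsection{The bounds}

Let $\kappa=4$ in the balanced case, and $\kappa=8\lceil2\log_2r\rceil+8$ in the flag case.

\begin{proposition}
\label{prop:cross}
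In the setting of Section~\ref{ssec:process},
\[
(|\A|-t)\,|\B|\le\kappa\sqrt{t\,s\,\alpha\,|\B|}.
\]
\end{proposition}

\begin{proof}
At most $t$ of the terms in Lemma~\ref{lem:key} are nonzero. The Cauchy--Schwarz inequality gives $\gamma^2m_j^2\le t\sum_FD_j(F)^2$. By~\eqref{eq:bessel}, every round $R$ satisfies
\[
\sum_{j\in R}\E[m_j^2]\le\gamma^{-2}t\alpha .
\]
The same argument for the second family gives $\sum_{j\in R}\E[m_j'^2]\le\gamma^{-2}s|\B|$. Hence
\[
\sum_{j\in R}\E[m_jm'_j]\le\gamma^{-2}\sqrt{ts\alpha|\B|}.
\]
Run $T$ rounds, with $T=1$ in the balanced case and $T=\lceil2\log_2r\rceil+1$ in the flag case. Then $T\gamma^{-2}=\kappa$, and at the end $\E[a_nb_n]\le t|\B|$, by Lemma~\ref{lem:tail} in the flag case. The claim follows from~\eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $\A$ and $\B$ be cross-intersecting with $|\B|\le|\A|$. Apply Proposition~\ref{prop:cross} with $\sigma=\emptyset$ and $U=V$, so that $t=s$. It gives
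\[
|\A||\B|\le\kappa s\sqrt{|\A||\B|}+s|\B|\le(\kappa+1)s\sqrt{|\A||\B|}.
\]
We have $\kappa+1\le16\log_2r+17$. For an intersecting family take $\A=\B=\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Run the process with $\sigma=\emptyset$ and $U=V$. Define $h'$ and $D'_j$ for the second family as $h$ and $D_j$ were defined for the first, with $-\eps_j$ in place of $\eps_j$. The increment of $h(F)-h'(F)$ at $\eps_j$ is $\eps_j(D_j(F)+D'_j(F))$. Since $(h-h')^2\le h+h'$, orthogonality gives
\[
\sum_F\sum_j\E\big[(D_j(F)+D'_j(F))^2\big]\le|\A|+|\B|.
\]
By Lemma~\ref{lem:key}, the function $D_j+D'_j$ has sum $(m_j+m'_j)/2$ on the star of $v_j$, and the same sum on its complement. Let $x=|\X_{v_j}|$. Then $x\le s$, and $s\le N/2$ by Lemma~\ref{lem:flips}(2). By Cauchy--Schwarz,
\[
\sum_F(D_j(F)+D'_j(F))^2\ge\frac{(m_j+m'_j)^2}{4}\Big(\frac1x+\frac1{N-x}\Big)\ge\frac{m_jm'_j}{s(1-s/N)}.
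\]
One family ends up empty, so~\eqref{eq:product} reads $|\A||\B|=\sum_j\E[m_jm'_j]$. This proves the cross-intersecting bound, and $\A=\B=\F$ gives the other one.
\end{proof}

\section{The case of light edges}
\label{sec:exact}

Let $T=1$ in the balanced case and $T=\lceil2\log_2r\rceil+9$ in the flag case, so that $\kappa\le8T$. The following statement implies Theorem~\ref{thm:exact}.

\begin{theorem}
\label{thm:exact2}
Let $\delta=2^{-27}T^{-4}$. If every edge of $\C$ lies in at most $\delta s$ facets, then $\C$ is strict pure-EKR.
\end{theorem}

We assume this hypothesis for the rest of the section, and put $\eta=2^{10}T^2\delta=2^{-17}T^{-2}$. An intersecting family is treated in one of two ways, depending on whether some vertex lies in at least $\eta s$ of its members.

\subsection{A gap for degrees}

\begin{lemma}
\label{lem:gap}
Let $\A$ and $\B$ be cross-intersecting, and let $v$ be a vertex with $|\A_v|\ge\eta s$.
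\begin{enumerate}
\item We have $\displaystyle|\B\setminus\B_v|\le\frac{\eta s^2}{4|\A_v|^2}\min\{|\A_v|,\ |\X_v\setminus\A_v|\}$.
\item If $|\A|,|\B|\ge s/2$, then $|\A_v|\ge3s/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $\A_v$ and $\B\setminus\B_v$ meet in $V\setminus v$. Apply Proposition~\ref{prop:cross} to them with $\sigma=\{v\}$. Here $t\le\delta s\le|\A_v|/2$ and $4\kappa^2\delta\le\eta/4$, so squaring gives (1).

By (1), $|\B\setminus\B_v|\le\eta s^2/(4|\A_v|)\le s/4$. Under the hypothesis of (2) we get $|\B_v|\ge s/4$. Now (1), with the two families exchanged, gives $|\A\setminus\A_v|\le\eta s$. Hence $|\A_v|\ge s/2-\eta s\ge3s/8$.
\end{proof}

\subsection{Families with a vertex of large degree}

\begin{lemma}
\label{lem:large}
If $\F$ is intersecting, $|\F|\ge s$ and $|\F_v|\ge\eta s$, then $\F=\X_v$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gap}(2) gives $|\F_v|\ge3s/8$, and then Lemma~\ref{lem:gap}(1) gives $|\F\setminus\F_v|\le\frac12|\X_v\setminus\F_v|$. On the other hand, $|\F|\ge|\X_v|$ means that $|\F\setminus\F_v|\ge|\X_v\setminus\F_v|$. So both sets are empty.
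\end{proof}

\subsection{Families with small degrees}

We use Burkholder's square function inequality~\cite{Burkholder} for the fourth moment: if $\xi_1,\dots,\xi_n$ are real martingale differences, then
\begin{equation}
\label{eq:burkholder}
\E\Big[\Big(\sum_j\xi_j\Big)^4\Big]\le81\,\E\Big[\Big(\sum_j\xi_j^2\Big)^2\Big].
\end{equation}

\begin{lemma}
\label{lem:small}
If $\F$ is intersecting and $|\F_v|<\eta s$ for every vertex $v$, then $|\F|<s$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subfamily, we may assume $|\F|=s$. Run $T$ rounds of the process with $\A=\B=\F$, $\sigma=\emptyset$ and $U=V$, and let $n$ be the last index. In both cases
\begin{equation}
\label{eq:end}
\E[a_nb_n]\le s^2/16,
\end{equation}
by Lemma~\ref{lem:tail} in the flag case. We show that $a_n$ and $b_n$ are too close to $s$ for this to hold.

Call an index $j\le n$ \emph{good} if $a_i,b_i\ge s/2$ for all $i<j$, and $\sum_{i<j}(m_i^2+m_i'^2)\le s^2$. The good indices form an initial segment. Let $\mu_j=m_j$ and $\mu'_j=m'_j$ if $j$ is good, and let $\mu_j=\mu'_j=0$ otherwise. These numbers are determined by $\past_j$.

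\smallskip
\emph{Step 1: all increments are small.} We claim that, as long as both families have had at least $s/2$ members after every step, each active vertex lies in fewer than $\eta s$ members of each family. This holds at the start. Suppose that it holds before a step, and let $v$ be active after that step.

The step adds fewer than $\eta s$ members containing $v$ to either family. In the flag case, it adds at most one facet for each member containing the eliminated vertex. In the balanced case, $v$ does not have the eliminated color, so each added facet containing $v$ is the flip of a member containing $v$. Thus $v$ now lies in fewer than $2\eta s<3s/8$ members of each family. By Lemma~\ref{lem:gap}(2) it lies in fewer than $\eta s$, which proves the claim.

It follows that $\mu_j,\mu'_j<\eta s$ for all $j$. In particular,
\[
Q:=\sum_{j\le n}(\mu_j^2+\mu_j'^2)\le s^2+2\eta^2s^2\le2s^2 .
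\]

\smallskip
\emph{Step 2: the expectation of $Q$ is small.} Fix a round $R$, with $h$ and $D_j$ as in Section~\ref{ssec:variance}. Put
\[
q=\sum_{j\in R}\mu_j^2,\qquad M(F)=\sum_{j\in R,\ v_j\in F}\eps_j\mu_j\quad\text{for }F\in\X.
\]
Conditioning the $j$-th term on $\past_j$ and applying Lemma~\ref{lem:key}, we get
\[
\sum_F\E[h(F)M(F)]=\sum_{j\in R}\E\Big[\mu_j\sum_{F\ni v_j}D_j(F)\Big]\ge\gamma\,\E q .
\]
Each vertex lies in at most $s$ facets, and any two distinct vertices lie together in at most $\delta s$ facets. Therefore
\[
\sum_F\Big(\sum_{j\in R,\ v_j\in F}\mu_j^2\Big)^2\le s\sum_{j\in R}\mu_j^4+\delta s\,q^2\le(\eta^2+2\delta)s^3q\le3\delta s^3q,
\]
where we used $q\le2s^2$ and $\eta^2\le\delta$. By~\eqref{eq:burkholder}, $\sum_F\E[M(F)^4]\le243\,\delta s^3\,\E q$. Since $\sum_F\E\,h(F)=s$, H\"older's inequality yields
\[
\gamma\,\E q\le s^{3/4}\big(243\,\delta s^3\,\E q\big)^{1/4}.
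\]
As $\gamma^{-4}\le64$, we obtain $\E q\le25\,\delta^{1/3}s^2\le s^2/(20T)$. The same bound holds for the second family. Summing over both families and all $T$ rounds gives $\E Q\le s^2/10$.

\smallskip
\emph{Step 3: conclusion.} By Markov's inequality, $Q>s^2$ has probability at most $1/10$. The sums $\sum_j\eps_j\mu_j$ and $\sum_j\eps_j\mu'_j$ have second moments adding up to $\E Q$. So the probability that one of them exceeds $s/2$ in absolute value is at most $4/10$.

With probability at least $1/2$, neither of these events occurs. In that case the last good index $\ell$ satisfies $a_\ell,b_\ell\ge s/2$ and $\sum_{i\le\ell}(m_i^2+m_i'^2)\le s^2$, which forces $\ell=n$. Since $a_n$ and $b_n$ are always nonnegative, $\E[a_nb_n]\ge s^2/8$. This contradicts~\eqref{eq:end}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact2}]
Let $\F$ be intersecting with $|\F|\ge s$. By Lemma~\ref{lem:small}, some vertex lies in at least $\eta s$ members. By Lemma~\ref{lem:large}, $\F$ is the star of that vertex.
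\end{proof}

\section{Families of strict pure-EKR complexes}
\label{sec:families}

We finish by showing that the complexes of Corollary~\ref{cor:families} satisfy the hypothesis of Theorem~\ref{thm:exact} with $\delta=O(1/r)$. This proves the corollary.

\begin{proposition}
Let $L$ be a graded lattice of rank $r+1$ in which every interval of length two has at least four elements. The order complex $\C$ of its proper part is balanced and without boundary, and each edge lies in at most $4s(\C)/r$ facets.
\end{proposition}

\begin{proof}
The rank function is a proper coloring, and the hypothesis on intervals says that there is no boundary. We claim that in any such lattice, of rank $\ell$, an element $x$ of rank $j$ with $0<j<\ell$ lies in at most a fraction $1/(j+1)$ of the maximal chains.

Take a maximal chain $x_0<\dots<x_\ell$ with $x_j=x$. Put $y_k=x_k$ for $k>j$. For $k=j,j-1,\dots,1$, choose $y_k\ne x_k$ with $x_{k-1}<y_k<y_{k+1}$. Then $x_k\vee y_k=y_{k+1}$, so by downward induction $y_k\not\le x$. Hence $y_k\wedge x=x_{k-1}$ for $1\le k\le j+1$. It follows that each of the $j+1$ maximal chains
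\[
x_0<\dots<x_i<y_{i+1}<\dots<y_\ell,\qquad 0\le i\le j,
\]
determines both $i$ and the original chain. This proves the claim. Together with its dual, it bounds the fraction by $2/\ell$.

Now let $x<x'$ be an edge of $\C$. One of the intervals $[\hat0,x']$ and $[x,\hat1]$ has length more than $r/2$; by duality, say the first. Applying the bound to this interval, at most a fraction $4/r$ of the maximal chains of $L$ through $x'$ contain $x$.
\end{proof}

\begin{proposition}
Let $\C$ be a pure flag complex without boundary, with $r\ge3$, whose graph has no induced $4$-cycle. Then each edge lies in at most $2s(\C)/(r-2)$ facets.
\end{proposition}

\begin{proof}
Let $uv$ be an edge. For a facet $F\supseteq\{u,v\}$ and $w\in F\setminus\{u,v\}$, put $F'=\varphi_v(F)$ and $F''=\varphi_w(F')$. Let $v'$ and $w'$ be the vertices introduced by these two flips. If $w'$ were adjacent to $v$, then $v,w,v',w'$ would be an induced $4$-cycle. So $F''$ contains $u$ and has exactly two vertices not adjacent to $v$, namely $v'$ and $w'$.

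Given $F''$ and the knowledge of which of these is $w'$, we recover $(w,F')$ by Lemma~\ref{lem:flips}(3), and then $F$ by Lemma~\ref{lem:flips}(2). Hence $(r-2)|\X_{\{u,v\}}|\le2|\X_u|$.
\end{proof}

\end{document}
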